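\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Degenerate Monge-Amp\`ere exhaustions are not rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the uniformization theorems of Stoll, Burns and Wong have no counterpart for degenerate solutions of the homogeneous complex Monge-Amp\`ere equation. There is a Kobayashi hyperbolic Stein surface with a real analytic Monge-Amp\`ere exhaustion whose only critical point is its center. This disproves a classification stated by Kalka and Patrizio, as well as the finite type version they ask about. In the $C^\infty$ class, $X\times\C^m$ has a Monge-Amp\`ere exhaustion for every smooth affine variety $X$ of dimension $m$, and in every dimension $n\geq4$ there is a Monge-Amp\`ere exhaustion whose foliation is not holomorphic.
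\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected Stein manifold of dimension $n\ge2$. By a {\sl Monge-Amp\`ere exhaustion} of $M$ we mean a continuous proper function $\rho\colon M\to[0,+\infty)$ with the following properties. The {\sl minimal set} $M_0=\{\rho=0\}$ is not empty, $u=\log\rho$ is plurisubharmonic, and on $M_*=M\setminus M_0$ the function $\rho$ is $C^\infty$ and satisfies
\begin{equation}\label{MA}
d\rho\neq0,\qquad (dd^cu)^n=0 .
\end{equation}
We call $\rho$ {\sl analytic} if it is real analytic on $M_*$. Since $M_0$ is closed and pluripolar, $M_*$ is connected. Where $dd^cu$ has rank $n-1$, its kernel is tangent to a foliation by complex curves, the Monge-Amp\`ere foliation \cite{BK}. Where $dd^c\rho>0$, this kernel is spanned by the complex gradient $Z$ of $\rho$.

The nondegenerate solutions are rigid. Stoll \cite{Stoll} proved that $(M,\rho)\cong(\C^n,|z|^2)$ if $\rho$ is smooth and strictly plurisubharmonic on all of $M$. By the work of Burns \cite{Burns} and Wong \cite{Wong}, the condition $dd^c\rho>0$ on $M_*$ already gives three conclusions:
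\begin{itemize}
\item[(a)] $M$ is biholomorphic to $\C^n$, and $\rho$ is weighted homogeneous in suitable coordinates;
\item[(b)] $M_0$ is a single point;
\item[(c)] the Monge-Amp\`ere foliation is holomorphic.
\end{itemize}
Kalka and Patrizio \cite{KP} studied whether this rigidity survives when $dd^c\rho$ degenerates. Their Theorems 3.3 and 4.2 assert that it does for analytic $\rho$, and that $Z$ then extends holomorphically to $M$. They leave open whether a finite type condition, or a similar one, can replace analyticity.

A short computation shows that these two theorems need correction. The function $\rho=|z|^2+|z^2+w^2|^2$ is an analytic Monge-Amp\`ere exhaustion of $\C^2$. Indeed $\rho_w=0$ only if $w=0$ or $z^2+w^2=0$, and then $\rho_z$ is a positive multiple of $\bar z$. But
\[
Z=z\frac{\partial}{\partial z}+\frac{w^2-z^2}{2w}\frac{\partial}{\partial w}
\]
has a pole. The degeneracy set $\{w=0\}$ is transverse to the leaves, contrary to \cite[Proposition 2.5]{KP}. In this example the manifold is still $\C^2$, the minimal set is a point, and the foliation is holomorphic. One might therefore hope that only the regularity of $Z$ and the homogeneity of $\rho$ are lost.

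We prove that each of (a), (b) and (c) fails outright.

First, there is a {\sl Kobayashi hyperbolic} Stein domain in $\C^2$ with an analytic Monge-Amp\`ere exhaustion (Theorem \ref{A}). Thus, under the exact hypotheses of \cite{KP}, the manifold need not contain a single entire curve.

Second, for {\sl every} smooth connected affine variety $X$ of dimension $m\geq1$, the manifold $X\times\C^m$ has a Monge-Amp\`ere exhaustion (Theorem \ref{B}). Although $\rho$ has no critical point on $M_*$, the manifold need not be contractible: its topology is carried by a large pluripolar minimal set.

Third, for every $n\geq4$ the manifold $(\C\setminus\{0,1,-1\})\times\C^{n-1}$ has a Monge-Amp\`ere exhaustion whose foliation is {\sl not holomorphic} (Theorem \ref{C}). The solutions in the last two results are $C^\infty$ but not analytic.

Several ideas come from elsewhere. Section 2 uses the push-out construction of Fatou-Bieberbach domains \cite{DE,F}. Forcing hyperbolicity by dense families of sheets of a curve is an idea of Buzzard and Forn\ae ss \cite{BF}, following Rosay and Rudin \cite{RR}. The new requirement here is that the curve be transverse to every level set of a fixed exhaustion. The recursion in Section 3 is related to the potentials of Forn\ae ss \cite{Fo} and to the pluripolar discs of \cite{LMP}. Section 4 uses the isomonodromic (Painlev\'e VI) deformation of unitary local systems, and rests on ideas of Mehta and Seshadri \cite{MS} and of Goldman \cite{G}.

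\section{An analytic solution on a hyperbolic manifold}

Throughout this section $q$ is a sufficiently large integer, and the constants in $O(\cdot)$ are absolute. We write $D(a,r)$ for a disc in $\C$. Put $r_0=1$ and, for $k\geq1$,
\[
q_k=2^kq,\qquad r_k=q_kr_{k-1},\qquad m_k=q_k^7 .
\]
Let $(p_0,p_1)$ be the coordinates of $\C^2$. Define polynomials by
\[
\xi_k=p_k/r_k,\qquad b_k=r_k\xi_k^{m_k},\qquad p_{k+1}=p_{k-1}+b_k .
\]
Equivalently,
\begin{equation}\label{rec}
q_{k+1}\xi_{k+1}=\xi_{k-1}/q_k+\xi_k^{m_k}.
\end{equation}
Let $\Phi_k$ be the pair $(p_k,p_{k+1})$, with the function of even index written first. Then $\Phi_k=S_k\circ\Phi_{k-1}$, where $S_k$ is a shear. It moves the points of the closed bidisc $K_k$ of radius $r_k/2$ by at most $r_k2^{-m_k}$.

We recall the push-out lemma \cite[Proposition 4.4.1]{F}. Suppose that compact sets $K_k$ exhaust $\C^2$, and that automorphisms $S_k$ satisfy $|S_k-{\rm id}|<\epsilon_k$ on $K_k$, where $\epsilon_k<{\rm dist}(K_{k-1},\C^2\setminus K_k)$ and $\sum\epsilon_k<\infty$. Then $\Phi_k=S_k\circ\dots\circ S_1$ converges locally uniformly on $\Omega=\bigcup\Phi_k^{-1}(K_k)$ to a biholomorphism $\Phi\colon\Omega\to\C^2$.

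In our case $\Phi=(X,Y)=\lim(p_{2j},p_{2j+1})$. Moreover $\Phi(0)=0$, and $\xi_k\to0$ locally uniformly on $\Omega$. Set
\begin{equation}\label{defM}
M=\{(w,x)\in\C^2\mid (w^2,x)\in\Omega\},\qquad \rho=|X(w^2,x)|^8+|Y(w^2,x)|^8 .
\end{equation}
We regard $p_k$ and $\xi_k$ also as functions on $M$, so that $p_0=w^2$ and $p_1=x$. The map $F(w,x)=\Phi(w^2,x)$ is a proper branched double covering of $\C^2$. Hence $M$ is Stein, and it is connected because $F^{-1}(0)=\{0\}$. The function $\rho$ is real analytic and proper. Its logarithm is the pull-back of $\log|z|^2$ by $(X^4,Y^4)$, so it is plurisubharmonic and solves the equation in \eqref{MA}.

\begin{Lem}\label{crit}
The origin is the only critical point of $\rho$.
\end{Lem}

\begin{proof}
The map $F$ is locally biholomorphic where $w\neq0$. So consider a point with $p_0=0$ and $x\neq0$. Let a dot denote $x\,\partial/\partial x$.

We have $|\xi_j|\leq2$ for all $j$. Otherwise, by \eqref{rec}, the sequence $|\xi_j|$ would increase from the first index at which it exceeds $2$, whereas it tends to $0$.

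Let $k\geq1$ be the first index with $|\xi_k|\leq1$. For $1\leq j<k$ we have $|b_j|>r_j$ and $|p_{j-1}|\leq2r_{j-1}\leq|b_j|/2$. Therefore $|b_j|/2\leq|p_{j+1}|\leq2|b_j|$.

Put $\lambda_j=\dot p_j/p_j$, so that $\lambda_1=1$, $\dot p_0=0$ and $\dot p_{j+1}=\dot p_{j-1}+m_jb_j\lambda_j$. By induction, for $1\le j<k$,
\[
|\lambda_{j+1}|\geq m_j|\lambda_j|/4,\qquad |\dot p_j|\leq 8r_j|\lambda_{j+1}|/m_j .
\]
Indeed, the second inequality at the previous step gives $|\dot p_{j-1}|\leq|b_j\lambda_j|$. This implies the first inequality, and the first implies the second.

Write $s=|p_k|$ and $\lambda=\lambda_k$; both are nonzero. We have $s\geq r_{k-1}/2$ if $k\geq2$, and $p_0=\dot p_0=0$. So in all cases
\[
|p_{k-1}|\leq4s,\qquad|\dot p_{k-1}|\leq16s|\lambda|/q,\qquad |b_k|\leq s,\qquad |p_{k+1}|\leq5s .
\]
Consider
\begin{align*}
S&=\re\frac{|p_k|^6\bar p_k\dot p_k+|p_{k+1}|^6\bar p_{k+1}\dot p_{k+1}}{\lambda}\\
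&=s^8+O(s^8/q)+m_k|p_{k+1}|^6\re(\bar p_{k+1}b_k).
\end{align*}
If $|\xi_k|\leq1/2$, the last term is $O(m_k2^{-m_k}s^8)$. Suppose that $|\xi_k|>1/2$. Then the last term is nonnegative unless $|b_k|<|p_{k-1}|\leq2r_{k-1}$, and in that case it is $O(m_kr_{k-1}^8)=O(s^8/q)$. Thus $S\geq s^8/2$.

For $j>k$, induction gives $|p_j|\leq6s$, $|\dot p_j|\leq3m_ks|\lambda|$ and $|\xi_j|\leq1/2$, together with
\[
|b_j|\leq2^{1-m_j}|p_j|,\qquad |\dot b_j|\leq m_j2^{1-m_j}|\dot p_j| .
\]
So replacing $p_k,p_{k+1}$ by the limits $X,Y$ changes $S$ by $O(m_{k+1}^22^{-m_{k+1}}s^8)$. The resulting quantity is $\re(\dot\rho/4\lambda)$, and it is positive.
\end{proof}

To prove hyperbolicity we need a consequence of Rouch\'e's theorem. Let $|a|=1$ and $\delta\leq1/4$. Let $H$ be holomorphic on $D(a,\delta)$, with a branch of $\log H$ bounded by $\Lambda$, and suppose that
\begin{equation}\label{root}
4(\Lambda+\pi)<m\delta .
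\end{equation}
Then some branch $g$ of $H^{1/m}$ takes its values in $D(a,\delta/2)$. The function $\xi-g(\xi)$ has exactly one zero, and this is a simple zero of $\xi^m-H(\xi)$.

\begin{Lem}\label{sheets}
Let $k\geq2$ and $|a|=1$. There are holomorphic functions $c_1,c_2$ on $D(a,1/4)$, with $|c_i|\leq2$ and $|c_1-c_2|\geq1$, such that the graphs $\xi_{k-1}=c_i(\xi_k)$ lie in the line $\{p_0=0\}\subset\C^2$.
\end{Lem}

\begin{proof}
For $k=1$ there is one such function, namely $c=0$. Suppose that at level $k$ there is such a function $c$ on each of the discs $D(\pm1,1/4)$. For $\xi_{k+1}\in D(a,1/4)$, apply \eqref{root} on these discs to
\[
H(\xi)=q_{k+1}\xi_{k+1}-c(\xi)/q_k ,
\]
with $m=m_k$ and $\Lambda=O(\log q_k)$. We obtain two solutions $\xi_k\in D(\pm1,1/8)$ of \eqref{rec}. They depend holomorphically on $\xi_{k+1}$.
\end{proof}

\begin{Lem}\label{island}
Let $k\geq2$ and $|a|=1$. There is no holomorphic map $g\colon D(a,q_k^{-4})\to M$ with $\xi_k(g(\xi))=\xi$ and $|\xi_{k+1}\circ g|\leq1$.
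\end{Lem}

\begin{proof}
Suppose that $g$ exists, and put $H_i=q_{k+1}\,\xi_{k+1}\circ g-c_i/q_k$. By \eqref{rec},
\[
\xi_{k-1}(g(\xi))-c_i(\xi)=q_k\bigl(H_i(\xi)-\xi^{m_k}\bigr).
\]
We have $|H_i|\leq3q_k$ and $|H_1-H_2|\geq1/q_k$. So one of these functions, say $H$, satisfies $|H(a)|\geq1/(2q_k)$. The Schwarz lemma gives $|H-H(a)|\leq|H(a)|/2$ on $D(a,q_k^{-6}/24)$.

On this disc \eqref{root} holds with $m=q_k^7$ and $\Lambda=O(\log q_k)$. Hence the image of $g$ in the $(p_0,p_1)$-plane crosses the line $\{p_0=0\}$ transversally. That is, $p_0\circ g$ has a simple zero. This is impossible, since $p_0=w^2$ on $M$.
\end{proof}

\begin{Prop}\label{hyp}
The manifold $M$ is Kobayashi hyperbolic.
\end{Prop}

\begin{proof}
Put $\eta_k=q_k^{-1/2}$, so that $\sum\eta_k<1/4$. Given a compact set $E\subset M$, choose $k_0\geq2$ such that $|\xi_k|\leq1/2$ on $E$ for all $k\geq k_0$. Let $f\colon D(0,1)\to M$ be holomorphic with $f(0)\in E$, and write $\varphi_k=\xi_k\circ f$.

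We claim that for $k\geq k_0$ and $1/2\leq s\leq1$,
\[
|\varphi_{k+1}|,|\varphi_{k+2}|\leq1\ \hbox{ on }D(0,s)\quad\Longrightarrow\quad|\varphi_k|<1\ \hbox{ on }D(0,s-\eta_k).
\]
By \eqref{rec}, $|\varphi_k|\leq10q_k^2$ on $D(0,s)$. If the claim fails, take a point $\zeta_1\in D(0,s-\eta_k)$ of least modulus with $|\varphi_k(\zeta_1)|=1$. Since $|\varphi_k(0)|\leq1/2$, the Schwarz-Pick inequality on $D(0,|\zeta_1|)$ gives $|\varphi_k'(\zeta_1)|\geq1/3$.

Now apply the Cauchy estimates on $D(\zeta_1,\eta_k)$. They show that $\varphi_k$ has an inverse branch on a disc about $\varphi_k(\zeta_1)$ of radius $c\,\eta_k^2/q_k^2=c\,q_k^{-3}$, where $c>0$ is absolute. Composing it with $f$ contradicts Lemma \ref{island}. This proves the claim.

For all large $k$ we have $|\varphi_k|\leq1$ on $D(0,3/4)$. Descending induction gives $|\varphi_{k_0}|,|\varphi_{k_0+1}|\leq1$ on $D(0,1/2)$. Since $\Phi_{k_0}$ is an automorphism of $\C^2$, the set $f(D(0,1/2))$ lies in a bounded set that depends only on $E$. Thus $|f'(0)|\leq C(E)$. The Kobayashi-Royden metric is therefore locally bounded below, which is hyperbolicity.
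\end{proof}

We have obtained the first main result.

\begin{Th}\label{A}
There is a Kobayashi hyperbolic Stein domain $M\subset\C^2$ with a Monge-Amp\`ere exhaustion $\rho$ which is real analytic on all of $M$ and has exactly one critical point. For every $n\geq2$, the manifold $M\times\C^{n-2}$ has an analytic Monge-Amp\`ere exhaustion and admits no holomorphic map of rank $n$ from $\C^n$.
\end{Th}

\begin{proof}
The first statement follows from Lemma \ref{crit} and Proposition \ref{hyp}. On $M\times\C^{n-2}$ use $\rho+|z|^2=|(X^4,Y^4,z)|^2$. Every holomorphic map $\C^n\to M$ is constant, which gives the last assertion.
\end{proof}

\section{Smooth solutions with a large minimal set}

Fix a smooth convex function $\psi$ on $\R$ such that $\psi(s)=\max(s,0)$ for $|s|\geq1$, $\psi''>0$ on $(-1,1)$, and $\psi(s)-\psi(-s)=s$. The regularized maximum $\chi(a,b)=b+\psi(a-b)$ is symmetric and lies between $\max(a,b)$ and $\max(a,b)+1$. It extends continuously to $[-\infty,\infty)^2$. For smooth functions $a,b$ we have
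\begin{equation}\label{chi}
dd^c\chi(a,b)=\psi'\,dd^ca+(1-\psi')\,dd^cb+\psi''\,d(a-b)\wedge d^c(a-b).
\end{equation}
So if $a,b$ are plurisubharmonic with Levi forms of rank at most $r,r'$, then $\chi(a,b)$ is plurisubharmonic with Levi form of rank at most $r+r'+1$.

We first construct a solution $U(x,y)$ on $\C^2$ which has no critical point on the vertical lines near $x=0$, outside its polar set. The aim is to pull $U$ back by a covering branched along such lines. The function $U$ will be the limit of solutions $u_k$, each obtained from the preceding one by lowering it along a thin tube.

Throughout, $L$ is a large constant. The constants in $O(\cdot)$ are absolute. The symbol $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$, uniformly in the point and in all indices. For a real function $g$ we write $Dg=2\partial g$, so that $D\log|f|=df/f$.

Put $N_{-2}=N_{-1}=1$ and $N_k=16^k$ for $k\geq0$. Start with $A_{-2}=1$, $A_{-1}=x$, $A_0=y$, and define for $k\geq0$
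\[
h_{k+1}=e^{-16LN_k}\,\frac{A_k\,A_{k-2}^{4N_k/N_{k-2}}}{A_{k-1}^{5N_k/N_{k-1}}},\qquad
A_{k+1}=A_{k-1}^{16N_k/N_{k-1}}\,(1-h_{k+1}).
\]
Each $A_{k+1}$ is a polynomial divisible by $A_{k-1}$. On $\{A_k=0\}$ it equals a power of $A_{k-1}$. By induction, for $k\geq0$, the origin is the only common zero of $A_{k-1}$ and $A_k$. Set
\[
G_k=N_k^{-1}\log|A_k|,\qquad d_k=G_k-G_{k-1},\qquad u_k=\chi(G_k,G_{k-1}).
\]
The functions $d_k\colon\C^2\setminus\{0\}\to[-\infty,+\infty]$ are continuous, and $d_{-1}=\log|x|$. Put also $w_0=y$ and $w_k=1-h_k$ for $k\geq1$. For $k\geq0$,
\begin{align}
\log|h_{k+1}|&=N_k(d_k-4d_{k-1}-16L)&&\hbox{where }A_{k-1}\neq0,\label{h}\\
\log|w_k|&=N_k(G_k-G_{k-2})=N_k(d_k+d_{k-1})&&\hbox{where }A_{k-2}A_{k-1}\neq0.\label{w}
\end{align}
For $k\geq0$ and $s\geq3/2$ define the open {\sl tube} and its exterior by
\begin{gather*}
T_k(s)=\{A_{k-1}\neq0,\ -d_{k-1}>s\max(L,d_k)\},\\
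E_k=\C^2\setminus(T_k(3)\cup\{0\}).
\end{gather*}

\begin{Lem}\label{nest}
On $T_k(3/2)$ we have $|w_k|\leq e^{-LN_k/2}$. The tube $T_0(3/2)$ lies in the unit ball. For $k\geq1$ we have $T_k(3/2)\subset T_{k-1}(3)$, and
\begin{equation}\label{depth}
d_{k-1}=4d_{k-2}+16L+o(1)\qquad\hbox{on }T_k(3/2).
\end{equation}
If $s>s'\geq3/2$, the closure of $T_k(s)$ lies in $T_k(s')\cup\{0\}$.
\end{Lem}

\begin{proof}
On $T_k(3/2)$ we have $d_{k-1}<-3L/2$, hence $A_{k-2}\neq0$. We also have $d_k+d_{k-1}<d_{k-1}/3$. So \eqref{w} gives the bound on $w_k$, and the case $k=0$ gives the assertion on $T_0(3/2)$.

For $k\geq1$ it follows that $|h_k|=1+o(1)$, and \eqref{h} gives \eqref{depth}. Thus $-d_{k-2}>3L$, and the point lies in $T_{k-1}(3)$.

Near a nonzero root of $A_{k-1}$, the sum $G_k-G_{k-2}=d_k+d_{k-1}$ is bounded while $d_{k-1}\to-\infty$. Such a root is therefore not in the closure of $T_k(3/2)$. The last assertion follows by continuity.
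\end{proof}

In particular $E_k\subset E_{k+1}$, and the set
\[
K=\{0\}\cup\bigcap_kT_k(2)
\]
is compact. Put $\tau_k=e^{-LN_k}$.

\begin{Lem}\label{tail}
Let $\gamma$ be a holomorphic map from a complex manifold into $E_m$. Suppose that one of the conditions
\[
|d_m|\leq L/2,\qquad d_m\geq3,\qquad d_m\leq-3
\]
holds everywhere along $\gamma$. Then the functions $u_j$ converge uniformly along $\gamma$. In the three cases the limit is, respectively,
\[
\chi(G_m+e,\,G_{m-1}+e'),\qquad G_m+e,\qquad G_{m-1}+e'.
\]
The functions $G_i$ that occur are pluriharmonic, and $e,e'$ are pluriharmonic and bounded by $2\tau_m$.
\end{Lem}

\begin{proof}
Let $j\geq m$, so that we are in $E_j$. At a point where $A_{j-1}\neq0$, formula \eqref{h} gives
\[
\log|h_{j+1}|\leq N_j\bigl(13\max(L,d_j)-16L\bigr).
\]
If $d_j\leq L$, then $|h_{j+1}|\leq e^{-3LN_j}$. Hence $|G_{j+1}-G_{j-1}|\leq\tau_j$, and $d_{j+1}$ differs from $-d_j$ by at most $\tau_j$. If $d_j>L$, then either $A_{j-1}=0$ and $d_{j+1}=-\infty$, or
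\[
d_{j+1}\leq-d_j+1+\tfrac1{16}\max(13d_j-16L,0)\leq1-L .
\]

In the first case of the lemma it follows that $|d_j|\leq L$ for all $j\geq m$. So both sequences $G_{m+2i}$ and $G_{m-1+2i}$ converge uniformly.

In the second case, $d_{m+2i}\geq2$ and $d_{m+2i+1}\leq-2$ for all $i\geq0$. Then $u_{m+2i}=u_{m+2i+1}=G_{m+2i}$, and this sequence converges uniformly. The third case is the same with the parities exchanged.
\end{proof}

Every point outside $K$ lies outside some $T_m(2)$. By Lemma \ref{nest} it has a neighborhood to which Lemma \ref{tail} applies. Hence $U=\lim u_j$ is smooth and plurisubharmonic on $\C^2\setminus K$, and $dd^cU$ has rank at most $1$. We set $U=-\infty$ on $K$.

Call a holomorphic disc $\gamma\colon D(0,1/10)\to E_m$ {\sl admissible} if it satisfies the hypothesis of Lemma \ref{tail}. Put $z=\gamma(0)$ and $V=\gamma'(0)$. The gradient estimate for the harmonic functions $e,e'$ gives
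\begin{equation}\label{DU}
DU(V)=c\,DG_m(V)+(1-c)\,DG_{m-1}(V)+O(\tau_m).
\end{equation}
Here $c\in[0,1]$, a term with coefficient zero is omitted, and $c=1$ if $d_m(z)\geq2$.

A disc in $\C^2\setminus\{0\}$ through a point $z\notin T_m(2)$ is admissible if $d_{m-1}$ and $d_m$ stay within $1$ of their values at $z$. An infinite value is required to stay the same.

\begin{Lem}\label{coord}
On $T_k(3/2)$ the functions $x,w_k$ are local coordinates, and
\begin{align*}
Dd_{k-1}&=4^k(1+o(1))\,\frac{dx}x+O(1)\,dw_k,\\
DG_{k-1}&=(1+4+\dots+4^k)(1+o(1))\,\frac{dx}x+O(1)\,dw_k .
\end{align*}
\end{Lem}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. For $-1\leq j\leq k-1$ the form $\delta_j=Dd_j$ is holomorphic on the tube, and $\delta_{-1}=dx/x$. Differentiating \eqref{h} gives
\[
\delta_{j-1}=4\delta_{j-2}-\frac{dw_j}{N_{j-1}(1-w_j)}\qquad(1\leq j\leq k).
\]
For $j<k$, formula \eqref{w} shows that the last term equals $\theta_j(\delta_j+\delta_{j-1})$, where $\theta_j=-16w_j/(1-w_j)$. By Lemma \ref{nest}, $\sum|\theta_j|=o(1)$.

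Successive elimination now gives
\[
\delta_{j-1}=4^j(1+o(1))\,dx/x+O(\theta_j)\,\delta_j\qquad(1\leq j<k).
\]
The equation for $j=k$ then gives the formula for $\delta_{k-1}$. Substituting back, we find
\[
\delta_j=4^{j+1}(1+o(1))\,dx/x+O(2^{j-k})\,dw_k .
\]
The sum of these forms is $DG_{k-1}$. Finally, $\delta_0=dy/y-dx/x$ is a combination of $dx$ and $dw_k$, so the latter two forms are independent.
\end{proof}

\begin{Prop}\label{model}
The function $U\colon\C^2\to[-\infty,\infty)$ is continuous and plurisubharmonic, and $U=\log|z|+O(1)$ for $|z|\geq1$. There is a constant $C$ such that, at every point outside $K$ where $U_y=0$,
\begin{equation}\label{vert}
|x|>e^{-8L},\qquad U\leq\log|x|+C,\qquad \re(xU_x)\geq\tfrac12|xU_x|>0 .
\end{equation}
\end{Prop}

\begin{proof}
{\bf Step 1: size.} Outside $T_0(2)$ we have $U=\log|z|+O(1)$, by Lemma \ref{tail}. Let $z\in T_k(2)\setminus T_{k+1}(2)$, and put $a=-d_{k-1}(z)$. Then $G_k-G_{k-1}=d_k<a/2$. By \eqref{h},
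\[
G_{k+1}-G_{k-1}\leq1+\tfrac1{16}\cdot\tfrac92a\leq a/2 .
\]
Also $G_{k-1}=d_{-1}+\dots+d_{k-1}$, and each term is less than $-2L$. Therefore
\begin{equation}\label{low}
U(z)\leq G_{k-1}+a/2+2\leq\tfrac12\log|x|-kL+2 .
\end{equation}
The tubes are open and nested, so these estimates show that $U\to-\infty$ at every point of $K$. Thus $U$ is continuous and plurisubharmonic.

\smallskip
{\bf Step 2: points $z\neq0$ outside $T_0(2)$.} The disc $e^\zeta z$ is admissible for $m=0$. So \eqref{DU} gives
\[
2(xU_x+yU_y)=1+o(1).
\]
If $d_0(z)\geq4$, the disc $(x,e^\zeta y)$ gives $2yU_y=1+o(1)$. Hence $U_y=0$ forces $d_0<4$. Then $U\leq\log|x|+6$. Moreover $x\neq0$ and $-\log|x|\leq2L$, because $z\notin T_0(2)$. This proves \eqref{vert} at such points.

\smallskip
In the remaining steps $z\in T_k(2)\setminus T_{k+1}(2)$ and $h=h_{k+1}$. On $T_k(3/2)$ the quotient $h/w_k$ is holomorphic and nonzero. By \eqref{h} and \eqref{w},
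\begin{equation}\label{hw}
|h/w_k|=e^{-N_k(5d_{k-1}+16L)},\qquad dh=\frac h{w_k}\bigl(dw_k-5N_kw_k\,Dd_{k-1}\bigr).
\end{equation}
We shall follow trajectories of holomorphic vector fields through $z$. They will stay in $T_k(7/4)$ and away from the origin. By Lemma \ref{nest} they then exist for complex time $|\zeta|<1/10$.

\smallskip
{\bf Step 3: the direction along the tube.} By Lemma \ref{coord}, there is a holomorphic vector field $V$ on $T_k(3/2)$ with
\[
Dd_{k-1}(V)=1,\qquad dw_k(V)=5N_kw_k .
\]
It satisfies $dx(V)/x=4^{-k}(1+o(1))$ and $DG_{k-1}(V)=\beta+o(1)$, where $1\leq\beta\leq4/3$.

By \eqref{hw}, $h$ is constant along $V$, and so is $G_{k+1}-G_{k-1}$. Along the trajectory, the functions $d_{k-1}$, $d_k$, $d_{k+1}$ change by $\re\zeta$, $4\re\zeta$, $-4\re\zeta$. So the trajectory is admissible for $m=k+1$.

Where they are finite, $G_{k+1}$ and $G_k$ have derivatives $\beta+o(1)$ and $\beta+4+o(1)$ along $V$. By \eqref{DU}, $DU(V)=b+o(1)$ for some real $b\in[1,6]$. If $U_y(z)=0$, it follows that $xU_x\neq0$ and $\arg(xU_x)=o(1)$. This is the third assertion of \eqref{vert}. The second follows from the first and \eqref{low}.

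\smallskip
{\bf Step 4: the vertical direction.} It remains to prove that $U_y(z)\neq0$ if $|x|\leq e^{-8L}$. In this case \eqref{depth} and induction give $d_{k-1}(z)\leq-8L$. By \eqref{h},
\[
d_k(z)\leq N_k^{-1}\log|h(z)|-16L .
\]
If $|h(z)|\leq2$, then $d_k(z)\leq-15L$. Since $z\notin T_{k+1}(2)$, this gives $d_{k+1}(z)\geq7L$. In particular $h(z)\neq1$.

By Lemma \ref{coord} and \eqref{hw}, on vertical vectors we have $dh=(1+o(1))(h/w_k)\,dw_k$. Let $W$ be the vector field with $dx(W)=0$ and $dh(W)=h-1$. Its flow multiplies $1-h$ by $e^\zeta$. As long as $d_{k-1}\leq-4L$, we have
\[
|dw_k(W)|\leq2\bigl(|w_k|+|w_k/h|\bigr)=O(e^{-LN_k/2}).
\]
By Lemma \ref{coord}, the derivatives of $d_{k-1}$ and $G_{k-1}$ along $W$ are therefore $o(1)/N_{k+1}$.

We check that the trajectory of $z$ is admissible for $m=k+1$. If $|h(z)|\geq1/2$, then $\log|h|$ changes by less than $1/2$ along it. So $d_{k-1}$, $d_k$ and $d_{k+1}$ change by less than $1$. If $|h(z)|<1/2$, then $|h|<2/3$ along it. So $d_k\leq-15L$ and $|G_{k+1}-G_{k-1}|\leq1$. The trajectory then lies in $E_{k+1}$, with $d_{k+1}\geq3$.

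Now $DG_{k+1}(W)=(1+o(1))/N_{k+1}$. If $|h(z)|\leq2$, this is the only main term in \eqref{DU}. If $|h(z)|>2$, the other one is
\[
DG_k(W)=\frac{1-1/h}{N_k}+\frac{o(1)}{N_{k+1}},
\]
whose real part exceeds $1/N_{k+1}$. Since $\tau_{k+1}=o(1)/N_{k+1}$, we get $\re DU(W)>0$ in both cases.
\end{proof}

By \eqref{vert}, $U$ has no critical point outside $K$. Moreover, on a vertical line with $|x|\leq e^{-8L}$ the minimum of $U$ must be attained on $K$. So $K$ meets every such line. We can now prove the second main result.

\begin{Th}\label{B}
Let $X$ be a smooth connected affine variety of dimension $m\geq1$. Then $X\times\C^m$ has a Monge-Amp\`ere exhaustion. The projection of its minimal set to $X$ has nonempty interior.
\end{Th}

\begin{proof}
Let $F=(F_1,\dots,F_m)\colon X\to\C^m$ be a finite morphism. For $\epsilon>0$ consider the semialgebraic set
\[
\Sigma_\epsilon=\{p\in X\ :\ |dF_p(\xi)-F(p)|>\epsilon|F(p)|\ \hbox{ for all }\xi\in T_pX\}.
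\]
This set is bounded. Otherwise it would contain a semialgebraic curve $p(s)$ tending to infinity as $s\to+\infty$. The Puiseux expansion $F(p(s))=s^\nu a+\cdots$ has $\nu>0$ and $a\neq0$. The vector $\xi=sp'(s)/\nu$ then gives a contradiction for large $s$.

We shall choose $\epsilon$ depending only on $U$ and $m$. After multiplying $F$ by a small constant, we may assume that $|F|\leq e^{-8L}$ on $\Sigma_\epsilon$. Put $U_i=U(F_i(p),y_i)$ and
\[
u=\chi\bigl(\dots\chi(\chi(U_1,U_2),U_3)\dots,U_m\bigr),\qquad\rho=e^u .
\]
Then $\rho$ is a continuous exhaustion, and its minimal set is $\{(F_i,y_i)\in K\hbox{ for all }i\}$. Its projection to $X$ contains the set where all $|F_i|\leq e^{-8L}$. Outside the minimal set, $u$ is smooth and plurisubharmonic. By \eqref{chi}, $dd^cu$ has rank at most $m+(m-1)$, so $(dd^cu)^{2m}=0$.

Suppose that $du=0$ at a point of $M_*$. There $du=\sum_{i\in I}c_i\,dU_i$, where $I\neq\emptyset$, $c_i>0$, and $U_i\geq\max_jU_j-2m$ for $i\in I$. Differentiating in $y_i$ shows that $U_y(F_i,y_i)=0$ for $i\in I$. So \eqref{vert} holds at these points.

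If $i\in I$ and $|F_j|\geq1$, then
\[
\log|F_j|\leq U_j+O(1)\leq U_i+2m+O(1)\leq\log|F_i|+C+2m+O(1).
\]
Together with $|F_i|>e^{-8L}$, this gives $|F|\leq C'|F_i|$ for $i\in I$, where $C'$ depends only on $U$ and $m$. Take $\epsilon=1/(4C')$. Our point is not over $\Sigma_\epsilon$, so there is $\xi\in T_pX$ with $|dF_i(\xi)-F_i|\leq|F_i|/4$ for all $i\in I$. By \eqref{vert},
\[
\re\partial u(\xi)\geq\tfrac14\sum_{i\in I}c_i\,|F_i\,U_x(F_i,y_i)|>0 ,
\]
a contradiction.
\end{proof}

\section{A foliation which is not holomorphic}

Theorem \ref{B} produces manifolds that map onto hyperbolic curves. Over such a curve there are Monge-Amp\`ere fibrations, in the terminology of \cite{WW}, with fiber $\PP^1$ and non-holomorphic foliation. We construct one, including the part of the Mehta-Seshadri correspondence that we need.

Throughout this section $B=\C\setminus\{0,1,-1\}$. For $t\in B$ put $(a_1,a_2,a_3,a_4)=(0,1,-1,t)$. Fix $\alpha_1=\alpha_2=\alpha_3=1/10$ and $\alpha_4=1/100$. Let $Q$ be the space of conjugacy classes of quadruples $(g_1,\dots,g_4)$ in $SU(2)$ such that $g_1g_2g_3g_4=I$ and $g_j$ has eigenvalues $e^{\pm2\pi i\alpha_j}$. All these quadruples are irreducible, since no sum $\sum\pm\alpha_j$ is an integer.

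We use the following known facts \cite{G,BG}. The space $Q$ is a compact connected real analytic surface. It carries a real analytic area form $\sigma$, invariant under the pure mapping class group of the four-punctured sphere.

Fix $t$ and standard generators of the fundamental group of $\PP^1\setminus\{a_j\}$. A point $\varrho\in Q$ defines a flat unitary bundle of rank two. Near $a_j$ choose multivalued flat orthonormal sections $e_\pm$ such that
\[
s_\pm=(z-a_j)^{\pm\alpha_j}e_\pm
\]
are single valued. These frames extend the bundle to a holomorphic bundle $E$ on $\PP^1$ with trivial determinant. Let $\ell_j\subset E_{a_j}$ be the line spanned by $s_+$.

\begin{Lem}\label{stable}
The bundle $E$ is trivial. In a trivialization, the lines $\ell_1,\ell_2,\ell_3$ are distinct.
\end{Lem}

\begin{proof}
Let $\Lambda\subset E$ be a line subbundle of degree at least $0$, and let $s\not\equiv0$ be a holomorphic section of $\Lambda$. Put $\epsilon_j=1$ if $\Lambda_{a_j}=\ell_j$, and $\epsilon_j=-1$ otherwise. The function $\log|s|$ is subharmonic away from the punctures. Near $a_j$ it equals
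\[
({\rm ord}_{a_j}s+\epsilon_j\alpha_j)\log|z-a_j|+O(1).
\]
Its Laplacian has total mass zero, so $\deg\Lambda+\sum\epsilon_j\alpha_j\leq0$. Hence $\deg\Lambda=0$, and $E$ is trivial by Grothendieck's splitting theorem. A constant line equal to two of $\ell_1,\ell_2,\ell_3$ would violate the same inequality.
\end{proof}

Trivialize $E$, compatibly with the determinant, so that $\ell_1,\ell_2,\ell_3$ are the points $0,1,\infty$ of $\PP^1$. Let $y(\varrho,t)\in\PP^1$ be the line $\ell_4$. The connection takes the form $d-A$, where $A=\sum A_j\,dz/(z-a_j)$. Each $A_j$ is traceless, has eigenvalues $\pm\alpha_j$, and has $\ell_j$ as an eigenline.

Let $t$ vary in a small disc, over which we identify the fundamental groups. The construction of $E$ and of the $\ell_j$ applies also to nearby $SL_2(\C)$-representations with the same local eigenvalues, and it yields a holomorphic family. Triviality is an open condition in such a family, and the trivialization can be chosen holomorphic in the parameters. So $y$ and the $A_j$ are real analytic in $(\varrho,t)$ and holomorphic in $t$.

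\begin{Lem}\label{diffeo}
For each $t$, the map $y(\cdot,t)\colon Q\to\PP^1$ is a diffeomorphism.
\end{Lem}

\begin{proof}
Since $Q$ is compact and connected, it suffices to show that the map is an immersion. Consider a curve in $Q$, denote its derivative at a point by a dot, and suppose that $\dot y=0$.

All four lines $\ell_j$ are then stationary, so $\dot A_j\ell_j=0$. Since $\dot A_j$ is traceless, its image lies in $\ell_j$. Using the frame $s_\pm$, we see that the norm of $\dot A$ in the flat metric is
\[
O\bigl(|z-a_j|^{2\alpha_j-1}+|z-a_j|^{-2\alpha_j}\bigr).
\]
This is integrable along radii.

Let $h$ be the matrix of the flat metric, so that $dh=-A^*h-hA$. Put $f=h^{-1}\dot h$. Differentiating gives
\[
\nabla f=-(\dot A+\dot A^\dagger),
\]
where $\dagger$ is the adjoint for $h$. Hence $|f|$ is bounded near the punctures. In a flat unitary frame the entries of $f$ are harmonic. Thus $|f|^2$ is a bounded subharmonic function on $\PP^1\setminus\{a_j\}$, and it is constant. It follows that $\nabla f=0$, and so $\dot A=0$.

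The monodromy is therefore stationary up to an infinitesimal conjugation by an element of $\mathfrak{sl}_2(\C)$. Taking the anti-Hermitian part of this element, we conclude that $\dot\varrho=0$ in $Q$.
\end{proof}

\begin{Prop}\label{fib}
There is a real analytic closed semipositive $(1,1)$-form $\omega$ of rank one on $B\times\PP^1$, positive on the fibers, whose kernel is not holomorphic on any open set. It can be normalized so that its pull-back to $B\times(\C^2\setminus\{0\})$ is $dd^cH$, where $H$ is smooth and
\[
H(t,\lambda v)=H(t,v)+\log|\lambda|\qquad(\lambda\in\C^*).
\]
\end{Prop}

\begin{proof}
By Lemma \ref{diffeo}, the graphs $t\mapsto y(\varrho,t)$ form a real analytic foliation of $B\times\PP^1$ by complex curves transverse to the fibers. The local projections to $Q$ differ by pure mapping classes. So $\sigma$ pulls back to a global closed $2$-form $\omega$, whose kernel is tangent to the leaves. A real $2$-form on $\C^2$ whose kernel is a complex line is of type $(1,1)$ and semidefinite.

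Multiply $\omega$ by a constant so that it has the same integral on the fibers as the Fubini-Study form $\omega_0=dd^c\log|v|$. Then $\omega-\omega_0$ is exact. Since $H^1(B\times\PP^1,\mathcal O)=0$, we can write $\omega-\omega_0=dd^c\varphi$. We take $H=\log|v|+\varphi(t,[v])$.

Suppose that the kernel of $\omega$ is holomorphic on some open set. By analyticity it is holomorphic everywhere. The holonomy maps of a fiber are then conformal and area preserving, so they are isometries.

Consider the holonomy of a loop in which $t$ turns once around $a_3$. Up to inversion, it is the Dehn twist that fixes $g_1,g_2$ and conjugates $g_3,g_4$ by $g=g_3g_4$. Write the eigenvalues of $g$ as $e^{\pm2\pi i\vartheta}$, with $0\leq\vartheta\leq1/2$. Every $\vartheta\in(9/100,11/100)$ occurs in $Q$. For these values, neither $g_1,g_2$ nor $g_3,g_4$ commute. Conjugating $g_3,g_4$ by the centralizer of $g$ thus defines a free circle action on this part of $Q$, and the twist rotates each orbit by the angle $4\pi\vartheta$. This angle is not locally constant, so the iterates of the twist are not equicontinuous. They cannot be isometries.
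\end{proof}

Combining this with the previous section gives the third main result.

\begin{Th}\label{C}
For every $n\geq4$, the manifold $M=B\times\C^{n-1}$ has a Monge-Amp\`ere exhaustion $\rho$ with the following property. There is a nonempty open set $O\subset M_*$ on which $dd^c\log\rho$ has rank $n-1$, and the Monge-Amp\`ere foliation is not holomorphic on any open subset of $O$.
\end{Th}

\begin{proof}
Use coordinates $(t,y,v,w)\in B\times\C\times\C^2\times\C^{n-4}$. Let $u_B=U(F(t),y)$ be the solution on $B\times\C$ given by Theorem \ref{B}. Extend $H$ by $-\infty$ on $v=0$. Put $\tilde H=\chi(H,\log|w|)$ if $n>4$, and $\tilde H=H$ if $n=4$. Define
\[
u=\chi(u_B,\tilde H),\qquad\rho=e^u .
\]
A bound on $u$ confines first $(t,y)$ and then $(v,w)$ to a compact set. So $\rho$ is a continuous exhaustion. On $M_*$ the function $u$ is smooth and plurisubharmonic. By \eqref{chi}, $dd^c\tilde H$ has rank at most $n-3$, and $dd^cu$ has rank at most $n-1$.

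We have $du=c\,du_B+(1-c)\,d\tilde H$ with $0\leq c\leq1$. If $c<1$, the radial derivative of $u$ in $(v,w)$ is positive. If $c=1$, then $du=du_B\neq0$. Hence $\rho$ is a Monge-Amp\`ere exhaustion.

When $|F(t)|\geq1$, the function $u_B(t,\cdot)$ is smooth and subharmonic on $\C$ and tends to $+\infty$. It is therefore not harmonic. Let $O$ be the set where $u_B$ is finite, $(u_B)_{y\bar y}>0$, $|u_B-\tilde H|<1$ and, if $n>4$, $|H-\log|w||<1$. Scaling $v$ and $w$ shows that $O$ is not empty.

On $O$ all the coefficients in \eqref{chi} are positive. So a vector in the kernel of $dd^cu$ lies in the kernels of
\[
dd^cu_B,\qquad dd^cH,\qquad\partial(u_B-\tilde H),
\]
and, if $n>4$, in those of $dd^c\log|w|$ and $\partial(H-\log|w|)$. Suppose that its $t$-component vanishes. Then its $y$-component vanishes, and its $(v,w)$-component is radial. The condition on $\partial(u_B-\tilde H)$ then makes it zero.

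Thus the kernel is a line. The holomorphic submersion $(t,y,v,w)\mapsto(t,[v])$ maps it isomorphically onto the kernel of $\omega$. If it were holomorphic on an open set, then a local holomorphic section of this submersion would show that the kernel of $\omega$ is holomorphic on an open set. This contradicts Proposition \ref{fib}.
\end{proof}

\section{Applications and final remarks}

The level sets of the exhaustion in Theorem \ref{A} are compact real analytic hypersurfaces in $\C^2$. They are therefore of finite type \cite{DF}, and so are the level sets of the product exhaustions. This answers the closing question of \cite{KP} in the negative in every dimension $n\ge2$. No hypothesis that is implied by real analyticity can yield the classification proposed there.

By Jouanolou's lemma \cite{J}, every smooth connected quasi-projective variety is homotopy equivalent to a smooth affine one. Theorem \ref{B} thus shows that all these homotopy types occur among manifolds with a Monge-Amp\`ere exhaustion. In dimension two we obtain $X\times\C$ for every smooth affine curve $X$.

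Theorem 4.1 of \cite{KP}, which answers a question of Burns on homogeneous polynomials, is derived there from Theorem 3.3. It remains true, for an elementary reason. Let $\rho\geq0$ be a homogeneous polynomial of degree $d$ such that $\log\rho$ is plurisubharmonic. If $\rho(z)\neq0$, the function $\lambda\mapsto\log\rho(\lambda z)-d\log|\lambda|$ is subharmonic and bounded above on $\C^*$. Hence it is constant, and $\rho$ has bidegree $(d/2,d/2)$.

One question is not settled here. In Theorem \ref{A} the minimal set is a point and the complex gradient is meromorphic. The solutions of Theorems \ref{B} and \ref{C} are pluriharmonic on open sets, so they are neither analytic nor of finite type. We do not know whether the complex gradient of an analytic Monge-Amp\`ere exhaustion must be meromorphic.

\end{document}
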